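# A short proof of a power saving for discrete $L^8$ restriction to the cubic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Wu recently proved that the eighth moment of $\sum_{n\le N}b_ne(nx+n^3y)$ is $O_\varepsilon(N^{1/2-1/47500+\varepsilon}\|b\|_2^8)$. We give a short, direct proof, which also improves the saving from $1/47500$ to $1/42$. It uses only divisor bounds, Chebyshev's estimate for primes, and Bézout's theorem.

## 1. Introduction

Write $e(t)=e^{2\pi it}$. For $b_1,\dots,b_N\in\mathbb C$ put
$$
F(x,y)=\sum_{n=1}^N b_n\,e(nx+n^3y),\qquad I_p(b)=\int_{[0,1]^2}|F|^p,\qquad \|b\|_2^2=\sum_{n=1}^N|b_n|^2 .
$$
The discrete restriction conjecture for the curve $(n,n^3)$ asserts that
$$
I_p(b)\ll_{p,\varepsilon} N^\varepsilon(1+N^{p/2-4})\|b\|_2^p .
$$
It was proved by Bourgain [1] for $p\le6$, by Hu and Li [4] for $p\ge14$, by Lai and Ding [6] for $p\ge12$, and by Hughes and Wooley [5] for $p\ge10$. At the critical exponent $p=8$, interpolation gives $I_8(b)\ll_\varepsilon N^{1/2+\varepsilon}\|b\|_2^8$. The best previous bound is due to Lai and Wu [7]:
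$$
I_8(b)\ll_\varepsilon N^{1/2-1/47500+\varepsilon}\|b\|_2^8. \tag{1}
$$
To our knowledge, theirs is the only earlier proof of a power saving.

More is known in terms of $\|b\|_\infty$. Wooley [12] proved $I_8(b)\ll_\varepsilon N^{13/3+\varepsilon}$ for $b_n\equiv1$, and Maldague [8] proved $I_9(b)\ll_\varepsilon N^{9/2+\varepsilon}\|b\|_2\|b\|_\infty^8$. These estimates do not give (1) for sparse sequences.

**Theorem.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $N\ge1$ and all $b_1,\dots,b_N\in\mathbb C$,*
$$
I_8(b)\le C_\varepsilon N^{10/21+\varepsilon}\|b\|_2^8 .
$$

Since $10/21=1/2-1/42$, this contains (1).

**What is new.** The exponent is new, but the main point is the proof. Lai and Wu argue by contradiction. They first show that the support has size close to $N^{1/2}$, using a graph argument and Wooley's theorem, which rests on the cubic Vinogradov mean value theorem. They then use the Balog–Szemerédi–Gowers theorem, the Plünnecke–Ruzsa inequality and a localization argument to construct a set with few differences. Finally, they exclude that set by counting five-dimensional additive cubes. We need none of these steps, and we treat supports of all sizes together.

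**The idea.** By the sixth moment estimate, the problem is to show that $\sup_x|F(x,y)|^2$ is rarely large. Differencing modulo products $k\ell$ of two primes bounds this supremum by a diagonal term plus a sum of functions $\Phi_q(y)$ of period $1/q$. The divisor bound forces such a sum to stay near its mean.

Cauchy–Schwarz bounds the mean by about $N^{1/2}\|b\|_2^2$, and we must improve on this. The frequencies involved are points $(h,v)$ with $h\mid v$, so those with $\ell\mid h$ vanish modulo $\ell$ in both coordinates. This gives a saving unless the frequencies crowd into few residue classes modulo many primes $\ell$. In that case they lie on an algebraic curve of low degree, and Bézout's theorem gives a saving instead.

**Credit.** The use of chords and of the divisibility $h\mid v$ comes from [7]. Lemma 1(a) is the divisor argument of [5], also used in [7] and [8]. The slice energy in Section 5 is used in a similar way in [5] and [8]. Lemma 3 adapts Walsh's approach [10, 11], by sampling and Siegel's lemma, to the inverse sieve theorem of Helfgott and Venkatesh [3]. Everything needed from these papers is proved below.

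## 2. Preliminaries

The case $N=1$ is trivial, so let $N\ge2$. We write $X\lesssim Y$ if $X\le C_\varepsilon N^\varepsilon Y$ for every $\varepsilon>0$, with $C_\varepsilon$ depending only on $\varepsilon$. Norms of functions are taken on $\mathbb T=\mathbb R/\mathbb Z$ or on $\mathbb T^2$. Congruences between points of $\mathbb Z^2$ are coordinatewise.

We use four classical facts.

* **Divisor bound.** An integer $n\ne0$ has $O_\varepsilon(|n|^\varepsilon)$ divisors.
* **Quadratic divisor bound** (Estermann [2]; see also [9, Lemma 3.5]). For nonzero integers $\alpha,\beta,\gamma$, the equation $\alpha u^2+\beta w^2=\gamma$ has $O_\varepsilon(|\alpha\beta\gamma X|^\varepsilon)$ integer solutions with $1\le u,w\le X$.
* **Chebyshev's estimate.** For $X\ge2$ there are $\gg X/\log X$ primes in $(X,2X]$.
* **Bézout's theorem.** Two non-proportional irreducible complex polynomials of degree $r$ in two variables have at most $r^2$ common zeros.

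We recall why the second fact follows from the first. Put $\Delta=-\alpha\beta$, so that $(\alpha u)^2-\Delta w^2=\alpha\gamma$. If $\Delta$ is a square, factor the left side. Otherwise $\alpha u+w\sqrt\Delta$ generates an ideal of norm $|\alpha\gamma|$ in the ring of integers of $\mathbb Q(\sqrt\Delta)$. There are no more such ideals than divisors of $\alpha\gamma$. Each has $O(\log(2|\alpha\beta|X))$ generators of this form, because there are at most six roots of unity and a real fundamental unit is at least $(1+\sqrt5)/2$.

For a trigonometric polynomial $f$ on $\mathbb T^2$ put
$$
f^*(y)=\sup_x|f(x,y)| .
$$
If the frequencies of $f$ have at most $K$ distinct first coordinates, then Cauchy–Schwarz and Parseval give
$$
f^*(y)^2\le K\int_{\mathbb T}|f(x,y)|^2\,dx,\qquad\text{and hence}\qquad \|f^*\|_2\le K^{1/2}\|f\|_2 . \tag{2}
$$

**Reduction to bounded coefficients.** It suffices to prove that
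$$
I_8(b)\lesssim N^{10/21}M^4 \tag{3}
$$
whenever $|b_n|\le1$ and $b$ is supported on a set $A\subseteq\{1,\dots,N\}$ of size $M\ge1$.

Indeed, given a general $b$ with $\|b\|_2=1$, let $A_j=\{n:2^{-j-1}<|b_n|\le2^{-j}\}$ for $j\ge0$. Then $|A_j|\le\min(4^{j+1},N)$. Applying (3) to each sequence $2^jb\mathbf 1_{A_j}$ gives
$$
\|F\|_8\lesssim N^{5/84}\sum_{j\ge0}2^{-j}|A_j|^{1/2}\le N^{5/84}\sum_{j\ge0}\min(2,2^{-j}N^{1/2})\lesssim N^{5/84},
$$
which is the Theorem. From now on $A$, $M$ and $b$ are as in (3).

## 3. Chords

A *chord* is a point $P=(h,v)=(a-a',\,a^3-a'^3)$ with $a,a'\in A$ and $a>a'$. Let $\mathcal C$ be the set of chords. With $s=a+a'$ we have
$$
1\le h\le N,\qquad 1\le v\le N^3,\qquad h\mid v,\qquad 4v=h(3s^2+h^2). \tag{4}
$$
In particular, $P$ determines $a$ and $a'$. Put $c_P=b_a\overline{b_{a'}}$, and for $E\subseteq\mathcal C$ let
$$
S_E(x,y)=\sum_{P=(h,v)\in E}c_P\,e(hx+vy).
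$$
Then $|c_P|\le1$ and $\|S_E\|_2^2\le|E|$, and
$$
|F|^2=\|b\|_2^2+2\operatorname{Re}S_{\mathcal C}. \tag{5}
$$

**Lemma 1.**

*(a) For each $t\ne0$, there are $\lesssim1$ pairs of chords with difference $(0,t)$.*

*(b) Fix $h,h',t$, where $h/h'$ is not the square of a rational number. There are $\lesssim1$ pairs of chords $(h,v),(h',v')$ with $v-v'=t$.*

*(c) A non-vertical line contains $\lesssim1$ chords.*

*Proof.* (a) We may assume $|t|\le N^3$. By (4), $4t=3h(s-s')(s+s')$. The three factors $h$, $s-s'$, $s+s'$ determine the pair, so the divisor bound applies.

(b) By (4), $3hs^2-3h's'^2=4t-h^3+h'^3$. The left side is $O(N^3)$, and it is nonzero because $h/h'$ is not a square. Apply the quadratic divisor bound.

(c) We may assume that the line contains two chords. It then has an equation $\alpha v=\beta h+\gamma$ with integer coefficients, where $\alpha\ne0$ and $|\gamma|\le N^4$. If $\gamma\ne0$, every chord on the line has $h\mid\gamma$, and $h$ determines the chord. If $\gamma=0$, then $3s^2+h^2=4v/h$ is a fixed positive integer of size $O(N^2)$, and the quadratic divisor bound applies. $\square$

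By a *curve of degree at most $r$* we mean the zero set of a nonzero polynomial in $\mathbb C[h,v]$ of degree at most $r$.

**Lemma 2.** *If $Z\subseteq\mathcal C$ lies on a curve of degree at most $r$, then $\|S_Z\|_4^2\lesssim r|Z|$.*

*Proof.* Suppose first that the curve is defined by an irreducible polynomial $\Psi$ of degree $r$. We claim that each $\xi\ne0$ is a difference of two points of $Z$ in $\lesssim r^2$ ways.

For $r=1$ this follows from Lemma 1(a) and (c). For $r\ge2$, the polynomials $\Psi$ and $\Psi(\cdot+\xi)$ are not proportional. Otherwise a zero $P$ of $\Psi$ would give zeros $P+\xi,P+2\xi,\dots$, so $\Psi$ would vanish on a line and have a linear factor. Bézout's theorem now proves the claim. By orthogonality,
$$
\|S_Z\|_4^4\le\#\{(P_1,\dots,P_4)\in Z^4:P_1-P_2=P_3-P_4\}\lesssim r^2|Z|^2 .
$$

In general, partition $Z$ into sets $Z_i$ lying on the irreducible components. Their degrees $r_i$ sum to at most $r$, so
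$$
\|S_Z\|_4\le\sum_i\|S_{Z_i}\|_4\lesssim\sum_i(r_i|Z_i|)^{1/2}\le(r|Z|)^{1/2}.\qquad\square
$$

The next lemma says that, once a curve is removed, most of what remains is well spread modulo most primes.

**Lemma 3.** *Let $E\subseteq\mathcal C$, let $\mathcal L$ be a finite set of primes, and let $r\ge1$ be an integer. There are a set $Z\subseteq E$ lying on a curve of degree at most $3r$, and partitions $E\setminus Z=B_\ell\sqcup G_\ell$ for $\ell\in\mathcal L$, such that*
$$
\sum_{\ell\in\mathcal L}|B_\ell|\lesssim r|E|,\qquad \sum_{\ell\in\mathcal L}\kappa_\ell\le\frac{|\mathcal L|\,|E|^2}{r^2},
$$
*where $\kappa_\ell=\#\{(P,P')\in G_\ell^2:P\equiv P'\pmod\ell\}$.*

*Proof.* We may assume $E\ne\varnothing$. Choose $n=r^2$ sample points from $E$, independently and uniformly. A residue class modulo $\ell$ containing $w\ge1$ points of $E$ is missed by the sample with probability
$$
(1-w/|E|)^n\le \frac{|E|}{nw}.
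$$
So the sum of $w^2$ over the missed classes has expectation at most $|E|^2/n$. Fix a sample for which the total of these sums over $\ell\in\mathcal L$ is at most $|\mathcal L||E|^2/n$.

Put $H=2nN^{5r}$, and consider the $(H+1)^{2n}$ polynomials
$$
\sum_{0\le i<2r}\ \sum_{0\le j<r}\alpha_{ij}h^iv^j,\qquad \alpha_{ij}\in\{0,1,\dots,H\}.
$$
By (4), their values on chords are integers in $[0,H^2]$. Since $(H+1)^{2n}>(H^2+1)^n$, two of them agree on the sample. Their difference $\Psi$ is a nonzero integer polynomial of degree at most $3r$. It vanishes on the sample and satisfies $|\Psi|\le H^2$ on $E$.

Let $Z=\{P\in E:\Psi(P)=0\}$. Let $B_\ell$ consist of the points of $E\setminus Z$ congruent modulo $\ell$ to a sample point, and let $G_\ell$ be the rest of $E\setminus Z$. The bound for $\sum\kappa_\ell$ holds by the choice of the sample.

If $P\in B_\ell$, then $\ell$ divides the nonzero integer $\Psi(P)$. Hence each $P$ lies in at most $\log_2(H^2)\ll r\log N$ of the sets $B_\ell$. This proves the bound for $\sum|B_\ell|$. $\square$

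## 4. The supremum in $x$

Put $m=\lceil N^{2/21}\rceil\ge2$. Let $\mathcal K$ and $\mathcal L$ be the sets of primes in the disjoint intervals $(m^2,2m^2]$ and $(m^3,2m^3]$, respectively. Let
$$
\mathcal D=\{k\ell:k\in\mathcal K,\ \ell\in\mathcal L\}\subseteq(m^5,4m^5].
$$
Then $|\mathcal K|\le m^2$ and $|\mathcal L|\le m^3$. By Chebyshev's estimate, $m^5\lesssim|\mathcal D|\le m^5$.

The following proposition is the source of the saving. Inequality (2) alone would give it with $m^5$ in place of $m^{9/2}$.

**Proposition 4.** *Let $q\ge1$ be an integer, and suppose that every chord in $E\subseteq\mathcal C$ has first coordinate in $q\mathcal D=\{qd:d\in\mathcal D\}$. Then*
$$
\|S_E^*\|_2^2\lesssim m^{9/2}|E| .
$$

*Proof.* For $U,V\subseteq E$, the frequencies of $S_US_V$ have first coordinates among $q,2q,\dots,8m^5q$. So (2) gives
$$
\|(S_US_V)^*\|_1\le\|(S_US_V)^*\|_2\le(8m^5)^{1/2}\|S_US_V\|_2 . \tag{6}
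$$
Apply Lemma 3 with $r=m^2$, and write $S_E=S_Z+T$ with $T=S_{E\setminus Z}$. By (6) and Lemma 2,
$$
\|S_Z^*\|_2^2=\|(S_Z^2)^*\|_1\lesssim m^{5/2}\|S_Z\|_4^2\lesssim m^{9/2}|E| .
$$

It remains to bound $\|T^*\|_2^2=\|(T^2)^*\|_1$. For $\ell\in\mathcal L$, let $E_\ell$ be the set of points of $E\setminus Z$ with first coordinate in $q\ell\mathcal K$. These sets partition $E\setminus Z$. Also $T=S_{B_\ell}+S_{G_\ell}$ for every $\ell$. Therefore
$$
T^2=\sum_{\ell\in\mathcal L}S_{E_\ell}S_{B_\ell}+\sum_{\ell\in\mathcal L}S_{E_\ell}S_{G_\ell}. \tag{7}
$$

*The first sum.* By (2), Cauchy–Schwarz and Lemma 3,
$$
\begin{aligned}
\sum_\ell\|(S_{E_\ell}S_{B_\ell})^*\|_1
&\le\sum_\ell\|S_{E_\ell}^*\|_2\|S_{B_\ell}^*\|_2
\le\sum_\ell(m^2|E_\ell|)^{1/2}(m^5|B_\ell|)^{1/2}\\
&\le m^{7/2}|E|^{1/2}\Big(\sum_\ell|B_\ell|\Big)^{1/2}\lesssim m^{9/2}|E| .
\end{aligned}
$$

*The second sum.* By orthogonality, $\|S_{E_\ell}S_{G_\ell}\|_2^2$ is at most the number of solutions of
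$$
Q-Q'=P'-P,\qquad Q,Q'\in E_\ell,\quad P,P'\in G_\ell .
$$
At most $|E_\ell||E|$ solutions have $P=P'$. Every $(h,v)\in E_\ell$ satisfies $\ell\mid h$ and $h\mid v$, so every solution has $P\equiv P'\pmod\ell$. There are thus at most $\kappa_\ell$ choices of $(P,P')$.

Fix such a pair with $P\ne P'$. There are at most $m^2$ choices for the first coordinate of $Q$, and each determines that of $Q'$. If these coordinates are equal, Lemma 1(a) leaves $\lesssim1$ choices of $(Q,Q')$. If they differ, their ratio is a ratio of two distinct primes, and Lemma 1(b) gives the same bound. Hence, by Lemma 3,
$$
\sum_\ell\|S_{E_\ell}S_{G_\ell}\|_2^2\lesssim|E|^2+m^2\sum_\ell\kappa_\ell\le|E|^2+m^2\cdot\frac{m^3|E|^2}{m^4}\le2m|E|^2 .
$$
By (6) and Cauchy–Schwarz in $\ell$,
$$
\sum_\ell\|(S_{E_\ell}S_{G_\ell})^*\|_1\lesssim m^{5/2}\,|\mathcal L|^{1/2}\,(m|E|^2)^{1/2}\le m^{9/2}|E| .
$$

Both sums in (7) therefore contribute $\lesssim m^{9/2}|E|$ to $\|(T^2)^*\|_1$. $\square$

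**Proposition 5.** *There is a continuous function $W\ge0$ on $\mathbb T$ such that*
$$
F^*(y)^2\lesssim N^{10/21}M+W(y)\quad\text{for all }y,\qquad\text{and}\qquad\|W\|_2^2\lesssim N^{3/7}M^2 .
$$

*Proof.* Let $d\in\mathcal D$. Splitting $A$ into residue classes modulo $d$ and applying Cauchy–Schwarz gives
$$
\begin{aligned}
|F(x,y)|^2&\le4m^5\sum_{j\bmod d}\Big|\sum_{a\equiv j\ (\mathrm{mod}\ d)}b_a\,e(ax+a^3y)\Big|^2\\
&\le4m^5\Big(M+2\operatorname{Re}\sum_{P=(h,v)\in\mathcal C,\ d\mid h}c_P\,e(hx+vy)\Big).
\end{aligned}
$$
Average over $d\in\mathcal D$, and group the terms according to $q=h/d$. Put
$$
\mathcal C_q=\{(h,v)\in\mathcal C:h\in q\mathcal D\},\qquad\Phi_q=S_{\mathcal C_q}^*,\qquad\Phi=\sum_{1\le q\le N/m^5}\Phi_q .
$$
Since $m^5\lesssim|\mathcal D|$, we obtain
$$
F^*(y)^2\lesssim m^5M+\Phi(y). \tag{8}
$$
By the divisor bound, each chord lies in $\lesssim1$ of the sets $\mathcal C_q$. So Proposition 4 gives
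$$
\sum_q\|\Phi_q\|_2^2\lesssim m^{9/2}M^2 . \tag{9}
$$

*The mean of $\Phi$.* By Cauchy–Schwarz and (9),
$$
\widehat\Phi(0)\le\sum_q\|\Phi_q\|_2\lesssim(N/m^5)^{1/2}m^{9/4}M=N^{1/2}m^{-1/4}M .
$$
Both $m^5$ and $N^{1/2}m^{-1/4}$ are $O(N^{10/21})$. Thus (8) gives the first assertion with $W=|\Phi-\widehat\Phi(0)|$.

*The variance of $\Phi$.* Every $(h,v)\in\mathcal C_q$ has $q\mid v$, so $\Phi_q$ has period $1/q$. Hence $\widehat{\Phi_q}(t)=0$ unless $q\mid t$. By Cauchy–Schwarz, the divisor bound and (9),
$$
\sum_{0<|t|\le N^6}|\widehat\Phi(t)|^2=\sum_{0<|t|\le N^6}\Big|\sum_{q\mid t}\widehat{\Phi_q}(t)\Big|^2\lesssim\sum_q\|\Phi_q\|_2^2\lesssim m^{9/2}M^2 .
$$
For the remaining frequencies, note that $|\partial_yS_{\mathcal C_q}|\le2\pi N^5$. So $\Phi$ is Lipschitz with constant $2\pi N^6$, and Parseval's identity for $\Phi'$ gives $\sum_{|t|>N^6}|\widehat\Phi(t)|^2\le1$. Altogether,
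$$
\|W\|_2^2\lesssim m^{9/2}M^2\lesssim N^{3/7}M^2.\qquad\square
$$

## 5. Proof of the Theorem

We need two standard consequences of the divisor bound. The first is Bourgain's estimate
$$
I_6(b)\lesssim M^3 . \tag{10}
$$
Indeed, the identity
$$
(a_1+a_2+a_3)^3-(a_1^3+a_2^3+a_3^3)=3(a_1+a_2)(a_1+a_3)(a_2+a_3)
$$
shows that $\lesssim1$ triples in $A^3$ have a given sum and a given sum of cubes. Orthogonality then gives (10).

The second concerns the slice energy $J(y)=\int_{\mathbb T}|F(x,y)|^4\,dx$. By (5) and Parseval,
$$
J(y)=\|b\|_2^4+2\sum_{h\ge1}\Big|\sum_{v:\,(h,v)\in\mathcal C}c_{(h,v)}e(vy)\Big|^2 .
$$
Thus $\widehat J(0)\le M^2+2|\mathcal C|\le2M^2$. For $t\ne0$ we have $|\widehat J(t)|\le2\nu(t)$, where $\nu(t)$ counts the pairs of chords with difference $(0,t)$.

Three endpoints of such a pair determine the fourth, so $\sum_t\nu(t)\le M^3$. By Lemma 1(a), $\nu(t)\lesssim1$ for $t\ne0$. Hence $\|J-\widehat J(0)\|_2^2\lesssim M^3$. Where $J>4M^2$ we have $J\le2(J-\widehat J(0))$, and so
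$$
\int_{\{J>4M^2\}}J(y)^2\,dy\lesssim M^3 . \tag{11}
$$

Take $W$ from Proposition 5, and partition the values of $y$ into three sets:
$$
Y_1=\{W\le N^{10/21}M\},\qquad Y_2=\{J\le4M^2\}\setminus Y_1,\qquad Y_3=\{J>4M^2\}\setminus Y_1 .
$$

On $Y_1$ we have $(F^*)^2\lesssim N^{10/21}M$. By (10),
$$
\int_{\mathbb T\times Y_1}|F|^8\lesssim N^{10/21}M\cdot I_6(b)\lesssim N^{10/21}M^4 .
$$

On $Y_2$ we have $(F^*)^2\lesssim W$, so
$$
\int_{\mathbb T\times Y_2}|F|^8\le\int_{Y_2}(F^*)^4J\lesssim M^2\|W\|_2^2\lesssim N^{3/7}M^4 .
$$

On $Y_3$ we have the three bounds
$$
(F^*)^4\lesssim W^2,\qquad(F^*)^4\le M^4,\qquad(F^*)^4\le2NJ,
$$
the last by (2) applied to $F^2$. Take their geometric mean, and then apply Hölder's inequality and (11):
$$
\begin{aligned}
\int_{\mathbb T\times Y_3}|F|^8\le\int_{Y_3}(F^*)^4J
&\lesssim(NM^4)^{1/3}\int_{Y_3}W^{2/3}J^{4/3}\\
&\le(NM^4)^{1/3}\Big(\int_{\mathbb T}W^2\Big)^{1/3}\Big(\int_{Y_3}J^2\Big)^{2/3}\\
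&\lesssim(NM^4)^{1/3}(N^{3/7}M^2)^{1/3}M^2=N^{10/21}M^4 .
\end{aligned}
$$

Since $3/7<10/21$, adding the three contributions proves (3), and hence the Theorem. $\square$
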